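\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity on the complex plane]{A short proof of the rigidity of self-shrinking solutions to K\"ahler--Ricci flow on the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wang's theorem that entire solutions of $\ln\Delta u=\frac12x\cdot Du-u$ on $\mathbb{R}^n$ are quadratic. It consists of one second derivative test, for $1/\Delta u+\varepsilon|x|^2$, followed by the strong maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of a theorem of W.~Wang \cite[Theorem 1.1]{W}.

\begin{theorem}\label{thm}
Let $n\geq1$. Every smooth function $u$ on $\mathbb{R}^n$ with $\Delta u>0$ and
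\begin{equation}\label{LL}
\ln\Delta u=\frac12x\cdot Du-u
\end{equation}
is a quadratic polynomial.
\end{theorem}

No growth, convexity or completeness condition is imposed. When $n=2$, adding $\ln4$ to $u$ turns \eqref{LL} into the case $m=1$ of
\begin{equation}\label{KR}
\ln\det(u_{i\bar j})=\frac12x\cdot Du-u\qquad\text{on }\mathbb{C}^m.
\end{equation}
This equation says that $v(x,t)=-t\,u(x/\sqrt{-t})$ satisfies $v_t=\ln\det(v_{i\bar j})$ for $t<0$. The metrics $(v_{i\bar j})$ then form a self-shrinking K\"ahler--Ricci flow.

Chau, Chen and Yuan \cite{CCY} proved rigidity for \eqref{KR} under an inverse quadratic lower bound on the metric, and Drugan, Lu and Yuan \cite{DLY} proved it for complete metrics. Ding and Xin \cite{DX} treated \eqref{LL} under a restriction on the decay of $\Delta u$, which Wang removed. In all these works the point is to show that the phase $\phi=\frac12x\cdot Du-u$ is constant. Wang's proof, the only earlier proof of the full theorem known to us, studies the Lipschitz function $M(r)=\max_{|x|=r}\phi$. It derives an integrated second order differential inequality between points of differentiability of $M$. For nonconstant $\phi$, it then obtains $M'>0$ from Hopf's lemma and blow-up at a finite radius from Osgood's criterion.

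We return instead to the strategy of \cite{CCY}, also used in \cite{W2,HOW}: show that $\phi$ attains its supremum, and apply the strong maximum principle. The closest earlier argument is that of Pan and Wang \cite[Theorem 1.2]{PW}, for a class of equations $F(D^2u)=\phi$ with $F$ bounded above. They confine the maximum points of $e^\phi(R^2-|x|^2)$ to a fixed ball, and they remark that $\phi-\varepsilon|x|^2$ can be used instead. Both versions use the upper bound on $\phi$. No such bound is given for \eqref{LL}, which their theorem does not cover.

Our observation is that no bound is needed if the penalty $\varepsilon|x|^2$ is added to the reciprocal $w=1/\Delta u=e^{-\phi}$. A minimum then exists because $w$ is positive. The change of unknown creates a term $|Dw|^2$ in the equation, but at the minimum this term is $4\varepsilon^2|x|^2$, and the drift term $-\varepsilon|x|^2$ absorbs it. This one computation replaces the whole analysis of $M$. The ingredients are not new in themselves. The cutoff in \cite{PW} also amounts to touching $e^{-\phi}$ from below by a paraboloid, and $w$ is the usual pressure variable of two-dimensional Ricci flow; see, for example, \cite{DHS}.

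\section{Proof}

Beyond calculus, we use only the strong maximum principle in the following form: if $b$ is a continuous vector field on $\mathbb{R}^n$, then a $C^2$ solution of $\Delta h=b\cdot Dh$ on $\mathbb{R}^n$ that attains its infimum or supremum is constant. This is \cite[Theorem 3.5]{GT}, applied on every large ball.

\begin{proof}[Proof of Theorem \ref{thm}]
Differentiating $\phi=\frac12x\cdot Du-u$ twice gives
\begin{equation}\label{hess}
\phi_{ij}=\frac12x\cdot Du_{ij}.
\end{equation}
Put $w=1/\Delta u>0$. By \eqref{LL}, $\phi=-\ln w$. The trace of \eqref{hess} is therefore $-\Delta\ln w=\frac12x\cdot D(1/w)$, that is,
\begin{equation}\label{w}
w\Delta w=|Dw|^2+\frac12x\cdot Dw.
\end{equation}

Let $0<\varepsilon\leq\frac18$. Since $w>0$, the function $w+\varepsilon|x|^2$ attains its minimum over $\mathbb{R}^n$ at some point $y$. There
\[
w(y)\leq w(0),\qquad Dw(y)=-2\varepsilon y,\qquad \Delta w(y)\geq-2n\varepsilon,
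\]
so \eqref{w} gives
\[
-2n\varepsilon\,w(0)\leq w(y)\Delta w(y)=(4\varepsilon^2-\varepsilon)|y|^2\leq-\frac{\varepsilon}{2}|y|^2.
\]
Thus $y$ lies in the closed ball $B=\{|x|^2\leq4n\,w(0)\}$, which does not depend on $\varepsilon$. Consequently
\[
w(x)+\varepsilon|x|^2\geq w(y)\geq\min_Bw\qquad\text{for all }x\in\mathbb{R}^n.
\]
Letting $\varepsilon\to0$, we see that $w$ attains its infimum over $\mathbb{R}^n$ in $B$. By \eqref{w} and the strong maximum principle with $b=(Dw+\frac12x)/w$, the function $w$ is constant.

Hence $\phi$ is constant, and \eqref{hess} says that each $u_{ij}$ is constant along rays from the origin. By continuity $D^2u\equiv D^2u(0)$, so $u$ is quadratic.
\end{proof}

\begin{remark}
Wang \cite[Remark 2.1]{W} notes that rigidity extends to
\[
\Delta u=f(x\cdot Du-2u)
\]
when $f\in C^1(\mathbb{R})$ is convex and increasing and $1/f$ is integrable near $+\infty$. He also shows by an example that the integrability condition cannot be dropped. The argument above applies to every $f\in C^1(\mathbb{R})$ satisfying this integrability condition and $\inf_{[a,\infty)}f'>0$ for all $a\in\mathbb{R}$. The last condition holds for strictly increasing convex $f$, but does not require convexity.

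To see this, let $u$ be a smooth entire solution and put $\psi=x\cdot Du-2u$. The trace of \eqref{hess} gives
\begin{equation}\label{psi}
\Delta\psi=f'(\psi)\,x\cdot D\psi.
\end{equation}
Let $a=\psi(0)-1$. On the open set $\Omega=\{\psi>a\}$, the positive function
\[
w=\int_\psi^\infty\frac{dt}{f(t)-f(a)}
\qquad\text{satisfies}\qquad
\Delta w=f'(\psi)\bigl(|Dw|^2+x\cdot Dw\bigr).
\]
For $0<\varepsilon\leq\frac14$, let $y$ minimize $w+\varepsilon|x|^2$ on the closed set $E=\{\psi\geq\psi(0)\}$. Since $w>w(0)$ on $\Omega\setminus E$, the point $y$ is also a minimum point over $\Omega$. The second derivative test gives $(1-2\varepsilon)f'(\psi(y))|y|^2\leq n$, so $y$ stays in a compact set $K\subset E$ independent of $\varepsilon$. Letting $\varepsilon\to0$ yields $w\geq\min_Kw$ on $\Omega$, and hence $\psi\leq\max_K\psi$ on $\mathbb{R}^n$. By \eqref{psi} and the strong maximum principle, $\psi$ is constant, and $u$ is quadratic as before.
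\end{remark}

\end{document}
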